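\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{Thick points and cyclic inner functions in $\Po^t(\mu)$-spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the invariant subspaces generated by inner functions in $\Po^t(\mu)$, $0<t<\infty$, where $\mu$ consists of an arbitrary weight on the unit circle and a measure in the disk whose logarithmic rate of decay is doubling. If there is no weight on the circle, then no regularity is needed, and we obtain an explicit integral test for the cyclicity of a singular inner function in every radially weighted Bergman space. Earlier descriptions covered weights that are close to the standard ones or that decay at least exponentially. Between these ranges the Korenblum--Roberts condition turns out not to be necessary: only the mass placed on the \emph{thick points} of generalized Beurling--Carleson sets prevents cyclicity. We also disprove a conjecture of Malman.
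\end{abstract}

\section{Introduction}

Fix $t\in(0,\infty)$ and a finite positive Borel measure
\[ d\mu=d\mu|\D+w\,dm \]
on the closed unit disk, where $m$ is normalized Lebesgue measure on the circle $\T$. We write $|E|=m(E)$. The space $\Po^t(\mu)$ is the closure of the analytic polynomials in $L^t(\mu)$, and $[f]$ is the closure of the polynomial multiples of $f\in\Po^t(\mu)$. The function $f$ is \emph{cyclic} if $[f]=\Po^t(\mu)$. We want to identify $[\theta]$ for an inner function $\theta=BS_\nu$, where $B$ is a Blaschke product, $\nu$ is a positive singular measure, and
\begin{equation}\label{Snu}
S_\nu(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big).
\end{equation}

Korenblum \cite{Kor} and Roberts \cite{Rob} proved that $S_\nu$ is cyclic in a standard Bergman space exactly when $\nu$ vanishes on the Beurling--Carleson sets of measure zero. Limani and Malman \cite{LM} added a weight $w$ on the circle. They solved the problem when $\mu|\D$ lies between two standard Bergman weights and $w$ is carried by one Beurling--Carleson set on which $\log w$ is integrable. Malman \cite{MalKR} then treated every $w$, with $d\mu|\D=(1-|z|)^\alpha dA$. If the space consists of analytic functions, then $S_\nu$ is cyclic if and only if $\nu(E)=0$ for all Beurling--Carleson sets $E$ with $\int_E\log w\,dm>-\infty$. For $t=2$ and radial weights that decay at least as fast as $\exp(-c/(1-|z|))$, subject to a log-log condition, he obtained the same statement with open arcs in place of Beurling--Carleson sets \cite{MalShift}.

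Between these two ranges lie weights such as $\exp(-(1-|z|)^{-\beta})$ with $0<\beta<1$. For them we know of no earlier characterization, even when $w=0$. In that case the natural analogue of the Korenblum--Roberts condition is sufficient for cyclicity, as Bergqvist, Limani and Malman \cite{BLM} showed for Dini-regular weights. Its necessity is known for weights close to the standard ones \cite{Han,Lim}. For the atomic inner function there is a criterion of a different kind, due to Beurling \cite{Beu} and Nikolski \cite{Nik}, and freed from regularity assumptions by Borichev, El-Fallah and Hanine \cite{BEH}; see also \cite{EKS}.

We shall prove a single criterion which covers the intermediate range and contains both the Korenblum--Roberts and the Beurling--Nikolski conditions. Our assumptions are as follows.

\begin{enumerate}
\item[(G)] There are a continuous non-increasing function $\Lambda:(0,1]\to[1,\infty)$ with $\Lambda(0+)=\infty$, and constants $c_1,c_2>0$, such that
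\begin{equation}\label{G1}
\int_\D e^{c_1\Lambda(1-|z|)}\,d\mu(z)<\infty
\end{equation}
and, for all polynomials $p$ and all $0\le r<1$,
\begin{equation}\label{G2}
\int_\T|p(r\zeta)|^t\,dm(\zeta)\le e^{c_2\Lambda(1-r)}\int_\D|p|^t\,d\mu .
\end{equation}
\item[(D)] Either $\Lambda(x/2)\le C\Lambda(x)$ for $0<x\le1$, or $w=0$.
\end{enumerate}

Condition (G) is assumed throughout. It is unchanged if $\Lambda$ is replaced by a comparable function of the same kind. The measures of \cite{LM}, which need not be radial, satisfy it with $\Lambda(x)=\log(e/x)$: their Carleson embedding, tested on monomials, gives \eqref{G1}, and their reverse embedding gives \eqref{G2}. By a \emph{radial weight} we mean an integrable radial function $G\ge0$ with $T(x):=\int_{1-x<|z|<1}G\,dA>0$ for all $x\in(0,1]$. For every radial weight, $d\mu|\D=G\,dA$ satisfies (G) with
\begin{equation}\label{radial}
\Lambda(x)=1+\log\frac{T(1)}{T(x)} .
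\end{equation}
Indeed, \eqref{G1} holds with $c_1=1/2$, and \eqref{G2} holds because integral means increase. For $G=\exp(-c(1-|z|)^{-\beta})$, with any $c,\beta>0$, we may take $\Lambda(x)=x^{-\beta}$, so (D) holds for every $w$.

A non-empty closed set $E\subset\T$ with complementary arcs $I_k$ is called \emph{admissible} if
\begin{equation}\label{adm}
\sum_k|I_k|\Lambda(|I_k|)<\infty\qquad\text{and}\qquad\int_E\log w\,dm>-\infty .
\end{equation}
The second requirement is void when $|E|=0$. These are the associated sets of \cite{MalKR}. Let $\core(\mu)$ be a countable union of admissible sets of largest possible Lebesgue measure. It contains every admissible set up to a null set.

By \eqref{G2}, each $f\in\Po^t(\mu)$ has an analytic restriction $f|\D$, and convergence in $\Po^t(\mu)$ implies locally uniform convergence of the restrictions. We first determine the kernel
\[ \Z=\{f\in\Po^t(\mu):f|\D=0\}. \]

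\begin{thm}\label{thm:irr}
If {\rm(G)} and {\rm(D)} hold, then $\Z=L^t\big(\mu|(\T\setminus\core(\mu))\big)$. In particular, $\Po^t(\mu)$ is a space of analytic functions if and only if $w=0$ almost everywhere outside $\core(\mu)$.
\end{thm}

For the usual classes of radial weights this is essentially known, through the work of Khrushchev \cite{Khr}, Kriete and MacCluer \cite{KM}, Bergqvist and Malman \cite{BM}, and Malman \cite{MalShift,MalKR,MalKO}. It is included because our method gives it with little extra work. The new results concern inner functions, and they depend on the following notion. The set of \emph{thick points} of $E$ is
\begin{equation}\label{thick}
E^*=\Big\{\zeta\in E:\ \sum_k\frac{|I_k|^2}{\dist(\zeta,I_k)^2}<\infty\Big\}.
\end{equation}
This is the classical Marcinkiewicz sum. The set $E\setminus E^*$ has Lebesgue measure zero, but it may carry a singular measure. Given $\nu$, choose a countable union $H$ of sets $E^*$, with $E$ admissible, for which $\nu(H)$ is maximal, and put
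\[ \nu_p=\nu|H,\qquad \nu_c=\nu-\nu_p . \]
Then $\nu_c(E^*)=0$ for every admissible $E$, and the decomposition does not depend on $H$. Following \cite{LM}, we consider this permanence property of an inner function $\theta$, in which $\N^+$ is the Smirnov class.

\begin{enumerate}
\item[(P)] If $f\in[\theta]$ and $f|\D\in\N^+$, then $f|\D\in\theta\N^+$.
\end{enumerate}

\begin{thm}\label{thm:perm}
Assume {\rm(G)} and {\rm(D)}. If $\nu=\nu_p$, then $BS_\nu$ has property {\rm(P)} for every Blaschke product $B$.
\end{thm}

\begin{thm}\label{thm:cyc}
Assume {\rm(G)}. If the singular measure $\nu$ satisfies $\nu(E^*)=0$ for every admissible set $E$, then $S_\nu$ is cyclic in $\Po^t(\mu)$.
\end{thm}

Neither theorem requires $\Z=\{0\}$. Together they give our main result.

\begin{cor}\label{cor:main}
Assume {\rm(G)} and {\rm(D)}, and let $f=BS_\nu U\in H^\infty$ with $U$ outer. Then $[f]=[BS_{\nu_p}]$, and $BS_{\nu_p}$ has property {\rm(P)}. In particular, $S_\nu$ is cyclic in $\Po^t(\mu)$ if and only if
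\[ \nu(E^*)=0\quad\text{for every admissible set }E. \]
\end{cor}

When $w\neq0$, condition (D) leaves out the extremely small weights allowed in \cite{MalShift}, and for those we recover only the cyclicity half of that paper's result. Some restriction is unavoidable. By Volberg's theorem (see \cite{KM}), Theorem \ref{thm:irr} fails for $w$ the indicator of a proper arc when $\Lambda$ is regular and $\int_0^1\log\Lambda\,dx=\infty$.

If $w$ lives on a single admissible set, as in the main corollary of \cite{LM}, then $\nu_p$ can be read off from the radial decay of $S_\nu$. Let $\psi$ be any non-negative increasing concave function on $[0,\infty)$ such that
\begin{equation}\label{psi}
1+\psi(s)\asymp L(s):=\inf_{0<y\le1}\big(\Lambda(y)+sy\big).
\end{equation}
We write $\psi'$ for its right derivative and set $\psi(\infty)=\infty$. Put $\Delta(\zeta,r)=\{\xi\in\T:|\xi-\zeta|\le r\}$.

\begin{thm}\label{thm:test}
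Assume {\rm(G)} and {\rm(D)}, and suppose that $w=0$ almost everywhere outside an admissible set $E$. For a singular measure $\nu\ne0$, define
\[ W_\nu(\zeta)=\int_0^1\psi'\Big(\frac1r\log\frac1{|S_\nu((1-r)\zeta)|}\Big)\,\frac{|\Delta(\zeta,r)\setminus E|}{r^3}\,dr . \]
Then $\nu_p$ is the restriction of $\nu$ to $\{W_\nu<\infty\}$.
\end{thm}

The case $w=0$ settles the problem for all radially weighted Bergman spaces. Here $|S_\tau'(\xi)|=2\int_\T|\xi-\zeta|^{-2}d\tau(\zeta)$ is the modulus of the angular derivative at $\xi\in\T$, possibly infinite \cite{AC}.

\begin{cor}\label{cor:berg}
Let $G$ be any radial weight with $\int_\D G\,dA=1$, and let
\[ \psi(s)=-\log\int_\D|z|^s\,G\,dA, \]
or let $\psi$ be any other function as in \eqref{psi}. For a singular measure $\nu\neq0$, the following are equivalent.
\begin{enumerate}[(i)]
\item $S_\nu$ is cyclic in $\Po^t(G\,dA)$.
\item $\int_\T\psi(|S_\tau'|)\,dm=\infty$ for every non-zero measure $\tau$ with $0\le\tau\le\nu$.
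\item For $\nu$-almost every $\zeta$,
\[ \int_0^1\psi'\Big(\frac{\log(1/|S_\nu(r\zeta)|)}{1-r}\Big)\frac{dr}{(1-r)^2}=\infty . \]
\end{enumerate}
\end{cor}

For the weight $\exp(-(1-|z|)^{-\beta})$ we may take $\psi(s)=s^{\beta/(1+\beta)}$. Thus $S_\nu$ is cyclic exactly when none of its non-constant inner divisors has angular derivative in $L^{\beta/(1+\beta)}(\T)$. For each $\beta\in(0,1)$ we exhibit a cyclic $S_\nu$ with $\nu$ supported on an admissible set, so $E^*$ cannot be replaced by $E$ in Corollary \ref{cor:main}. The replacement is possible when $\Lambda(x^2)\le C\Lambda(x)$, which is how the descriptions in \cite{LM} and \cite{MalKR} follow from ours. We also disprove Conjecture 2 of \cite{MalShift}.

Several ideas below have earlier sources. Harmonic measure on subdomains of $\D$ has been used in these problems since Keldysh (see \cite{Nik}) and Khrushchev \cite{Khr}. Our domains are a variant, with sharper corners, of Malman's domains bounded by geodesics \cite{MalKO}. Approximation by outer functions with a pointwise bound on $\T$ and a growth bound in $\D$ is the scheme of \cite{Khr,BM,MalKR}. We obtain these functions from the duality between harmonic majorants and measures of bounded balayage, in the spirit of \cite{Gam,HMNT}. Ivrii and Nicolau \cite{IN} studied how Beurling--Carleson sets relate to thickness, to the integrability of $S_\nu'$, and to pointwise integral conditions on $\nu$. The proof of Theorem \ref{thm:test} is modelled on Wolff's inequality \cite{HW}. The main new step is Proposition \ref{prop:key}, which extracts an admissible set and its thick points from a measure of bounded balayage. It takes the place of Korenblum's linear programming and of the Roberts decomposition.

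Section \ref{sec:jensen} constructs Jensen measures from admissible sets, and Section \ref{sec:dual} goes in the opposite direction. Permanence and cyclicity are proved in Sections \ref{sec:perm} and \ref{sec:cyc}, and the integral test in Section \ref{sec:test}. Section \ref{sec:ex} contains the special cases and counterexamples.

\section{Jensen measures and irreducibility}\label{sec:jensen}

We begin with notation. Put $R=\log^+(1/w)\in[0,\infty]$, with the convention $0\cdot\infty=0$. The second condition in \eqref{adm} says that $\int_ER\,dm<\infty$. Approximation by Fej\'er means shows that $H^\infty\subset\Po^t(\mu)$, and that each $[f]$ is invariant under multiplication by $H^\infty$.

For an arc $I$, and a closed set $E$ with complementary arcs $I_k$, let
\[ \kappa_I(\zeta)=\frac{|I|^2}{(|I|+\dist(\zeta,I))^2},\qquad M_E=\sum_k\kappa_{I_k}. \]
A point $\zeta\in\T$ belongs to $E^*$ if and only if $M_E(\zeta)<\infty$ and $\zeta$ lies in none of the closed arcs $\overline{I_k}$. In particular $\{M_E<1\}\subset E^*$. Since $\int\kappa_I\,dm\le C|I|$, we have $|E\setminus E^*|=0$.

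Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$, and let $Pg$ and $P\nu$ denote Poisson integrals. The \emph{balayage} of a finite positive measure $\sigma$ on $\D$ is the lower semicontinuous function
\[ P^*\sigma(\zeta)=\int_\D P(z,\zeta)\,d\sigma(z), \]
which is defined at every point of $\T$. Put $\varphi_\sigma=1-P^*\sigma$. Let $\Sigma$ be the class of those $\sigma$ for which
\[ \varphi_\sigma\ge0\ \text{ on }\T,\qquad\int_\D\Lambda(1-|z|)\,d\sigma<\infty,\qquad\int_\T R\varphi_\sigma\,dm<\infty . \]
For $\sigma\in\Sigma$, the measure $d\hat\sigma=d\sigma+\varphi_\sigma dm$ has total mass one. We write $\tilde\Lambda(z)=\Lambda((1-|z|)/2)$, and say that $\sigma\in\Sigma_J$ if in addition $\int\tilde\Lambda\,d\sigma<\infty$ and Jensen's inequality
\begin{equation}\label{jensen}
\log|p(0)|\le\int\log|p|\,d\hat\sigma
\end{equation}
holds for all polynomials $p$.

\begin{prop}\label{prop:jensen}
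Assume {\rm(D)}, and let $E$ be admissible. There are measures $\sigma_j\in\Sigma_J$ such that $\varphi_{\sigma_j}(\zeta)\to1$ for every $\zeta\in E^*$.
\end{prop}

\begin{proof}
If $E=\T$, take $\sigma_j=0$. Suppose that $E\neq\T$. If $\Lambda$ is doubling, choose $N\ge1$ with $\Lambda(sx)\le Cs^{-N}\Lambda(x)$ for $s,x\in(0,1]$, and put $\eta=\min(1/72,1/(2N))$. Otherwise $w=0$, hence $|E|=0$, and we put $\eta=1/72$.

Let $0<\delta\le\eta/2$. Cut each of the finitely many complementary arcs longer than $\delta$ into finitely many open arcs of length at most $\delta$, and keep the other arcs. The resulting family $\mathcal I$ satisfies $\sum_{I\in\mathcal I}|I|\Lambda(|I|)<\infty$. For $I\in\mathcal I$, put
\[ u_I=P1_I,\qquad D_I=\{z\in\D:u_I(z)<\eta\},\qquad\Gamma_I=\{z\in\D:u_I(z)=\eta\}. \]
Then $D_I$ is a domain which contains $0$ and is bounded by $\T\setminus I$ and the circular arc $\Gamma_I$. Since $u_I(z)\le2|I|/(1-|z|)$, a compact subset of $\D$ lies in all but finitely many $D_I$. Hence $\bigcap_ID_I$ is open. Let $\Omega$ be its component containing $0$, let $\omega$ be the harmonic measure of $\Omega$ at $0$, and let $\sigma=\omega|\D$.

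For $g\in C(\T)$ we have $\int g\,dm=\int Pg\,d\sigma+\int_\T g\,d\omega$, so $\omega|\T=\varphi_\sigma\,dm$. The open set $\{P^*\sigma>1\}$ is therefore null, hence empty. Thus $\varphi_\sigma\geq0$ and $\hat\sigma=\omega$, and \eqref{jensen} follows from subharmonicity. No arc of $\mathcal I$ meets $\partial\Omega$. Hence $\varphi_\sigma=0$ almost everywhere outside $E$, and $\int R\varphi_\sigma\,dm\le\int_ER\,dm<\infty$.

Let $\sigma_I$ be the restriction to $\Gamma_I$ of the harmonic measure of $D_I$ at $0$. Since $\partial\Omega\cap\D\subset\bigcup_I\Gamma_I$, the monotonicity of harmonic measure in the domain gives $\sigma\le\sum_I\sigma_I$. As above, $P^*\sigma_I\le1$. Evaluating $u_I$ at $0$ gives $\sigma_I(\D)=|I|/\eta$. For $z\in\Gamma_I$ we have $\eta\le2|I|/\dist(z,I)$, so
\[ 1-|z|\le\dist(z,I)\le2|I|/\eta . \]
It follows that $P^*\sigma_I(\zeta)\le16\eta^{-2}|I|^2/\dist(\zeta,I)^2$ when $\dist(\zeta,I)\ge4|I|/\eta$. For the remaining $\zeta$ this bound exceeds $1$, so it holds too. Summing over $I$, we obtain
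\[ P^*\sigma(\zeta)\le\frac{16}{\eta^2}\sum_k\frac{|I_k|\min(\delta,|I_k|)}{\dist(\zeta,I_k)^2}. \]
For $\zeta\in E^*$ the right side tends to $0$ with $\delta$. It remains to show that $\int\tilde\Lambda\,d\sigma<\infty$.

Suppose first that $\Lambda$ is doubling. Let $\lambda$ be the M\"obius map of $\D$ onto the upper half-plane which takes $I$ to the negative axis and has $|\lambda(0)|=1$. Then $\pi u_I=\arg\lambda$ and $\lambda(0)=e^{i\pi|I|}$. If $z\in\Gamma_I$ and $\lambda(z)=\rho e^{i\pi\eta}$, then
\[ 1-|z|^2=\frac{4\operatorname{Im}\lambda(z)\operatorname{Im}\lambda(0)}{|\lambda(z)-\overline{\lambda(0)}|^2}\ge\frac{4\rho\sin(\pi\eta)\sin(\pi|I|)}{(1+\rho)^2}\ge4\eta|I|\min(\rho,1/\rho). \]
The function $\lambda^{1/\eta}$ maps $D_I$ onto the upper half-plane. It sends $0$ to $e^{i\alpha}$, where $\alpha=\pi|I|/\eta\le\pi/2$, and it sends $z$ to $-v$, where $v=\rho^{1/\eta}$. In the variable $v$, the density of $\sigma_I$ is
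\[ \frac1\pi\,\frac{\sin\alpha}{1+2v\cos\alpha+v^2}\le\frac{|I|}{\eta(1+v^2)} . \]
Since $N\eta\le1/2$, we conclude that
\[ \int\tilde\Lambda\,d\sigma_I\le\frac{2|I|}{\eta}\int_0^1\Lambda(\eta|I|v^\eta)\,dv\le C|I|\Lambda(|I|), \]
with $C$ independent of $I$. These bounds are summable.

Suppose next that $|E|=0$, and put $g=\sum_{I\in\mathcal I}\Lambda(|I|)1_I\in L^1(m)$. Let $z\in\partial\Omega\cap\D$, and let $J$ be the closed arc centred at $z/|z|$ with $|J|=(1-|z|)/2$. For $\xi\in J$ we have $|\xi-z|\le3(1-|z|)$, so $P1_J(z)\ge1/18$. At most two arcs of $\mathcal I$ that are longer than $J$ can meet $J$, and each has $u_I(z)\le1/72$. Almost everywhere on the rest of $J$ we have $g\ge\Lambda(|J|)=\tilde\Lambda(z)$. Hence $\tilde\Lambda(z)\le36Pg(z)$, and
\[ \int\tilde\Lambda\,d\sigma\le36\int g\,P^*\sigma\,dm\le36\int g\,dm<\infty.\qedhere \]
\end{proof}

The next lemma lets us pass to the limit in Jensen's inequality.

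\begin{lemma}\label{lem:usc}
If $\sigma\in\Sigma_J$ and $f_n\to f$ in $\Po^t(\mu)$, then
\[ \limsup_{n\to\infty}\int\log|f_n|\,d\hat\sigma\le\int\log|f|\,d\hat\sigma<\infty . \]
\end{lemma}

\begin{proof}
Let $|z|\le r<1$ and $r'=(1+r)/2$. For $\zeta\in\T$ we have $|r'\zeta-z|\ge|\zeta-z|/2$, so $P(z/r',\zeta)\le4P(z,\zeta)$. Subharmonicity, the bound $P^*\sigma\le1$ and \eqref{G2} give, for $h\in\Po^t(\mu)$,
\[ \int_{|z|\le r}|h|^t\,d\sigma\le4\int_\T|h(r'\zeta)|^t\,dm\le4e^{c_2\tilde\Lambda(r)}\int_\D|h|^t\,d\mu . \]
Define $Q=(c_2+1)\tilde\Lambda$ on $\D$ and $Q=R$ on $\T$, so that $Q\in L^1(\hat\sigma)$. We sum the last estimate over the annuli $\{k\le\tilde\Lambda<k+1\}$ and use $e^{-R}\varphi_\sigma\le w$ to get
\[ \int|h|^te^{-Q}\,d\hat\sigma\le C\int|h|^t\,d\mu . \]
Thus $f_n\to f$ in $\hat\sigma$-measure. Moreover $t\log^+|f_n|\le Q+\log^+(|f_n|^te^{-Q})$, and the last term is bounded in $L^2(\hat\sigma)$. The functions $\log^+|f_n|$ are therefore uniformly integrable, and their integrals converge to that of $\log^+|f|$. Fatou's lemma applied to $\log^-|f_n|$ finishes the proof.
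\end{proof}

\begin{prop}\label{prop:Z}
The space $\Z$ is invariant under multiplication by $L^\infty(m)$, and $\Z\subset[\theta]$ for every inner function $\theta$. If {\rm(D)} holds, then every $f\in\Z$ vanishes almost everywhere on each admissible set.
\end{prop}

\begin{proof}
If polynomials $p_n$ converge to $f\in\Z$, then $p_n\to0$ locally uniformly in $\D$, and so $(p_n-p_n(0))/z\to\bar zf$ in $L^t(\mu)$. Hence $\Z$ is invariant under multiplication by trigonometric polynomials. Fej\'er means extend this to $L^\infty(m)$. In particular $f=\theta\cdot\bar\theta f\in\theta\Po^t(\mu)\subset[\theta]$.

Let $F=\{\zeta\in\T:w(\zeta)>0,\ f(\zeta)\ne0\}$. The indicator of $F\cap\{|f|>1/n\}$ is a bounded multiple of $f$, so $1_F\in\Z$. Choose polynomials $q_n\to1-1_F$. Then $q_n(0)\to1$. By \eqref{jensen} and Lemma \ref{lem:usc}, $\int\log|1-1_F|\,d\hat\sigma\ge0$ for every $\sigma\in\Sigma_J$, which forces $\varphi_\sigma=0$ almost everywhere on $F$. If (D) holds and $E$ is admissible, Proposition \ref{prop:jensen} gives $|F\cap E|=|F\cap E^*|=0$.
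\end{proof}

\section{Balayage and duality}\label{sec:dual}

Our next result is a converse to Proposition \ref{prop:jensen}. In this section (D) is not used, and $\nu$ need not be singular.

\begin{prop}\label{prop:key}
Let $\sigma\in\Sigma$, and let $\nu$ be a finite positive measure on $\T$ with $\int\varphi_\sigma\,d\nu>0$. Then $\nu(E^*)>0$ for some admissible set $E$.
\end{prop}

\begin{proof}
We stop the partial sums of the balayage when they cross a level $s$, and then average over $s$. For $n\ge0$, let $A_n=\{z:2^{-n-1}<1-|z|\le2^{-n}\}$, and define the continuous functions
\[ a_n=P^*(\sigma|A_n),\qquad b_n=a_0+\dots+a_n . \]
Then $b_n$ increases to $P^*\sigma\le1$. Let $\mathcal D_n$ be the family of closed dyadic arcs of measure $2^{-n}$. For $I\in\mathcal D_n$, put $a_I=\max_Ia_n$ and $b_I=\max_Ib_n$. If $k\le n$, $z\in A_k$ and $\zeta,\xi\in I$, then $|\zeta-z|\le(1+4\pi2^{k-n})|\xi-z|$. Hence
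\begin{equation}\label{harnack}
a_k(\xi)\le(1+C2^{k-n})\,a_k(\zeta),\qquad\zeta,\xi\in I\in\mathcal D_n,\quad k\le n .
\end{equation}

We draw three consequences. First, $a_I|I|\le C\int_Ia_n\,dm$ for $I\in\mathcal D_n$. Summing over all dyadic arcs, we get
\begin{equation}\label{sum1}
\sum_Ia_I|I|\Lambda(|I|)\le C\sum_n\Lambda(2^{-n})\sigma(A_n)\le C\int\Lambda(1-|z|)\,d\sigma<\infty .
\end{equation}
Second, put $r_n=1-2^{-n}$. For $\xi\in I\in\mathcal D_n$ and $\zeta\in\T$ we have $\kappa_I(\zeta)\le C|I|P(r_n\zeta,\xi)$. By \eqref{harnack}, the semigroup property of the Poisson kernel, and Harnack's inequality,
\[ \sum_{I\in\mathcal D_n}a_I\kappa_I(\zeta)\le C\int_\T a_n(\xi)P(r_n\zeta,\xi)\,dm(\xi)=C\int_{A_n}P(r_nz,\zeta)\,d\sigma(z)\le C'a_n(\zeta). \]
Consequently
\begin{equation}\label{sum2}
\sum_Ia_I\int\kappa_I\,d\nu\le C'\nu(\T).
\end{equation}
Third, if $\zeta\in I\in\mathcal D_n$, then
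\begin{equation}\label{err}
b_I\le P^*\sigma(\zeta)+e_n(\zeta),\qquad e_n:=C\sum_{k\le n}2^{k-n}a_k .
\end{equation}
Since $a_k\to0$ at every point of $\T$, so does $e_n$.

By the hypothesis, there are $\eps>0$ and $N\ge1$ such that
\[ K=\{\zeta\in\T:\varphi_\sigma(\zeta)\ge3\eps,\ e_n(\zeta)\le\eps\text{ for all }n\ge N\} \]
has $\nu(K)>0$. For $s\in(1-2\eps,1-\eps)$, let $\mathcal F_s$ consist of the maximal arcs among those $I\in\bigcup_{n\ge N}\mathcal D_n$ with $b_I>s$. By \eqref{err}, no arc of $\mathcal F_s$ meets $K$.

Suppose that $I\in\mathcal F_s$ and $|I|<2^{-N}$, and let $\hat I$ be the dyadic parent of $I$. Then
\[ b_{\hat I}\le s<b_I\le b_{\hat I}+a_I . \]
So the levels $s$ at which a given arc of this size is selected lie in an interval of length $a_I$. Integrating in $s$, and using \eqref{sum1}, \eqref{sum2} and the finiteness of $\mathcal D_N$, we find that for almost every $s$
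\begin{equation}\label{goodlevel}
\sum_{I\in\mathcal F_s}\Big(|I|\Lambda(|I|)+\int\kappa_I\,d\nu\Big)<\infty .
\end{equation}

Fix such an $s$, and let $E$ be the closed set whose complementary arcs are the interiors of the arcs of $\mathcal F_s$. If $\zeta\in E$ is not a dyadic endpoint, then $b_n(\zeta)\le s$ for all $n\ge N$, so $\varphi_\sigma(\zeta)\ge\eps$. Hence $\int_ER\,dm\le\eps^{-1}\int R\varphi_\sigma\,dm<\infty$. By \eqref{goodlevel}, $E$ is admissible and $M_E<\infty$ $\nu$-almost everywhere. Since $K$ misses the closure of every complementary arc, $\nu(E^*)\ge\nu(K)>0$.
\end{proof}

A separation argument turns this into an existence statement.

\begin{prop}\label{prop:dual}
Let $\nu$ be a finite positive measure on $\T$ with $\nu(E^*)=0$ for every admissible $E$. For each $\eps>0$ there is a real function $g\in L^\infty(m)$ such that
\[ g\le\eps R\ \text{ a.e.},\qquad Pg-P\nu\le\eps\Lambda(1-|z|)\ \text{ in }\D,\qquad\int g\,dm\ge\nu(\T)-\eps . \]
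\end{prop}

\begin{proof}
The function $\Phi(z)=\eps\Lambda(1-|z|)+P\nu(z)$ is continuous, is at least $\eps$, and tends to infinity as $|z|\to1$. In the real Banach space $C_0(\D)\times\mathbb R$, consider the convex sets
\begin{align*}
\mathcal K&=\Big\{\Big(Pg/\Phi,\int g\,dm\Big):g\in L^\infty(m)\text{ real},\ g\le\eps R\Big\},\\
\mathcal O&=\{(h,s):\sup h<1,\ s>\nu(\T)-\eps\}.
\end{align*}
It suffices to show that they meet. Suppose they do not. Since $\mathcal O$ is open, there is a non-zero functional $(h,s)\mapsto cs-\int h\,d\tau$, with $\tau$ a finite real measure on $\D$, whose supremum on $\mathcal K$ is at most its infimum on $\mathcal O$.

As $0\in\mathcal K$, that infimum is non-negative. This forces $c\ge0$ and $\tau\ge0$, and the infimum equals $c(\nu(\T)-\eps)-\tau(\D)$. If $c=0$ then $\tau=0$, so we may assume that $c=1$. With $d\sigma=d\tau/\Phi$, the separation inequality becomes
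\[ \int_\T g\varphi_\sigma\,dm+\eps\int_\D\Lambda(1-|z|)\,d\sigma+\int_\T P^*\sigma\,d\nu\le\nu(\T)-\eps \]
for all bounded $g\le\eps R$. The choice $g=-n1_{\{\varphi_\sigma<0\}}$, with $n\to\infty$, shows that the open set $\{\varphi_\sigma<0\}$ is null, hence empty. The choice $g=\min(\eps R,n)$ then shows that $\sigma\in\Sigma$. Finally $g=0$ gives $\int\varphi_\sigma\,d\nu\ge\eps$, which contradicts Proposition \ref{prop:key}.
\end{proof}

\section{Permanence of inner factors at thick points}\label{sec:perm}

We use the $H^\infty$ form of Beurling's theorem: every non-zero weak-star closed ideal of $H^\infty$ is $\theta H^\infty$ for an inner function $\theta$ \cite[Chapter II, Section 7]{Gar}. The following lemma makes it applicable.

\begin{lemma}\label{lem:ideal}
For $f\in\Po^t(\mu)$, the set $H^\infty\cap[f]$ is a weak-star closed ideal of $H^\infty$. In particular, bounded outer functions are cyclic.
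\end{lemma}

\begin{proof}
Let $q=\max(t,2)$. For $k\in L^1(\mu)$ and $h\in H^\infty$ we have
\[ \int hk\,d\mu=\int_\T h(\zeta)\Big(k(\zeta)w(\zeta)+\int_\D P(z,\zeta)k(z)\,d\mu(z)\Big)dm(\zeta), \]
and the expression in brackets belongs to $L^1(m)$. So the inclusion $H^\infty\to L^q(\mu)$ is continuous from the weak-star to the weak topology. The subspace $[f]\cap L^q(\mu)$ is norm closed in $L^q(\mu)$, hence weakly closed, and $H^\infty\cap[f]$ is its preimage. If $f$ is bounded and outer, Beurling's theorem shows that this ideal contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
The ideal $H^\infty\cap[S_\nu]$ contains $S_\nu$, so it equals $S_\tau H^\infty$ for some measure $\tau$ with $0\le\tau\le\nu$. We claim that $\tau=\nu$. Choose polynomials $p_n$ with $p_nS_\nu\to S_\tau$ in $\Po^t(\mu)$, and let $\sigma\in\Sigma_J$. Since $|S_\nu|=1$ almost everywhere on $\T$,
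\[ \int\log|S_\nu|\,d\hat\sigma=-\int P^*\sigma\,d\nu=\log S_\nu(0)+\int\varphi_\sigma\,d\nu . \]
The same identity holds for $\tau$. Adding \eqref{jensen} for $p_n$, we get
\[ \log|p_n(0)S_\nu(0)|+\int\varphi_\sigma\,d\nu\le\int\log|p_nS_\nu|\,d\hat\sigma . \]
Lemma \ref{lem:usc} now gives
\[ \log S_\tau(0)+\int\varphi_\sigma\,d\nu\le\int\log|S_\tau|\,d\hat\sigma=\log S_\tau(0)+\int\varphi_\sigma\,d\tau . \]
Thus $\int\varphi_\sigma\,d(\nu-\tau)=0$ for all $\sigma\in\Sigma_J$. By Proposition \ref{prop:jensen}, $(\nu-\tau)(E^*)=0$ for every admissible $E$. Since $\nu=\nu_p$, the claim follows.

Now let $\theta=BS_\nu$ and $f\in[\theta]$, and suppose that $f|\D=u/v$ with $u,v\in H^\infty$ and $v$ outer. Then $vf\in[\theta]$ and $vf-u\in\Z$. Proposition \ref{prop:Z} gives $u\in[\theta]\subset[S_\nu]$, so $S_\nu$ divides $u$. By locally uniform convergence, $u$ vanishes at the zeros of $B$ with at least the same multiplicities. Hence $u\in\theta H^\infty$ and $f|\D\in\theta\N^+$.
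\end{proof}

\section{Cyclic inner functions}\label{sec:cyc}

In the next lemma $\nu$ may have an absolutely continuous part. Formula \eqref{Snu} still defines a function $S_\nu\in H^\infty$.

\begin{lemma}\label{lem:one}
Let $\nu$ be a finite positive measure on $\T$ with $\nu(E^*)=0$ for every admissible $E$. There is $f\in[S_\nu]$ with $f|\D=1$ and $|f|\le|S_\nu|$ $\mu$-almost everywhere on $\T$.
\end{lemma}

\begin{proof}
For $\eps>0$, take $g$ from Proposition \ref{prop:dual} and put
\[ f_\eps(z)=S_\nu(z)\exp\Big(\int_\T\frac{\zeta+z}{\zeta-z}\,g(\zeta)\,dm(\zeta)\Big)\in S_\nu H^\infty . \]
Then
\[ |f_\eps|\le e^{\eps\Lambda(1-|z|)}\ \text{ in }\D,\qquad f_\eps(0)\ge e^{-\eps},\qquad|f_\eps|\le e^{\eps R}|S_\nu|\ \text{ a.e. on }\T . \]
By Montel's theorem and the maximum principle, $f_\eps\to1$ locally uniformly as $\eps\to0$. Let $q=\max(t,2)$. The functions $f_\eps$ with $\eps q\le\min(c_1,1)$ are bounded in $L^q(\mu)$, by \eqref{G1} and the inequality $e^Rw\le\max(1,w)$. Let $f$ be a weak limit along a sequence $\eps_n\to0$. By Mazur's lemma, $f$ is a norm limit of convex combinations of any tail of this sequence. Hence $f\in[S_\nu]$, $f|\D=1$, and $|f|\le e^{\eps R}|S_\nu|$ $\mu$-almost everywhere on $\T$ for each $\eps>0$. Since $R$ is finite $\mu$-almost everywhere on $\T$, the lemma follows.
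\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyc}]
Take $f$ from Lemma \ref{lem:one}. By Proposition \ref{prop:Z}, $1-f\in\Z\subset[S_\nu]$. Hence $1\in[S_\nu]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Let $F=\T\setminus\core(\mu)$. Proposition \ref{prop:Z} shows that $\Z\subset L^t(\mu|F)$. Lemma \ref{lem:one} applies to $d\nu=1_F\,dm$, and yields an element $1-f\in\Z$ with $|1-f|\ge1-1/e$ $\mu$-almost everywhere on $F$. Since $\Z$ is closed and invariant under $L^\infty(m)$, it contains $L^t(\mu|F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $h,k\in H^\infty$ and $k$ is cyclic, then $[hk]=[h]$. Lemma \ref{lem:ideal} and Theorem \ref{thm:cyc} therefore allow us to remove the factors $U$ and $S_{\nu_c}$ from $f$. The remaining factor $BS_{\nu_p}$ has property (P) by Theorem \ref{thm:perm}. If it is not constant, then $1\notin[BS_{\nu_p}]$.
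\end{proof}

\section{An integral test for cyclicity}\label{sec:test}

For a finite positive measure $\tau$ on $\T$ and $r\ge0$, put
\[ V_r^\tau(\xi)=\int_\T\frac{d\tau(\zeta)}{(r+|\xi-\zeta|)^2},\qquad V^\tau=V_0^\tau . \]
We first express thickness through the integrability of $\psi(V^\tau)$. Let $L_\eps(s)=\inf_{0<y\le1}(\eps\Lambda(y)+sy)$, so that $L_1=L$. For finite $s$, $L_\eps(s)$ decreases to $0$ as $\eps\to0$. Since $\Lambda$ is non-increasing,
\begin{equation}\label{Lmin}
L_\eps(s)\ge\min(\eps\Lambda(y),sy),\qquad0<y\le1 .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $E$ be admissible, and let $\tau$ be a finite positive measure on $\T$.
\begin{enumerate}[(i)]
\item The set $E^*$ is a countable union of Borel sets $K$ such that $\int_{\T\setminus E}\psi(V^{\tau|K})\,dm<\infty$.
\item If $\int_{\T\setminus E}\psi(V^\tau)\,dm<\infty$, then $\tau=\tau_p$.
\end{enumerate}
\end{lemma}

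\begin{proof}
By \eqref{psi} we may replace $\psi$ by $L$. For (i), let $K$ be the subset of $E$ on which the sum in \eqref{thick} is at most $n$. On a complementary arc $I_k$ we use $L(s)\le\Lambda(|I_k|)+s|I_k|$. This gives
\[ \int_{\T\setminus E}L(V^{\tau|K})\,dm\le\sum_k|I_k|\Lambda(|I_k|)+n\tau(K)<\infty . \]

For (ii), fix $\eps\in(0,1]$. Consider the complementary arcs of $E$, together with all open arcs obtained from them by repeated bisection. For such an arc $J$, let $v_J=\inf_JV^\tau$, and call $J$ \emph{light} if $v_J|J|/2\le\eps\Lambda(|J|/2)$. Since $V^\tau<\infty$ almost everywhere outside $E$, the maximal light arcs cover $\T\setminus E$ up to a null set. They are the complementary arcs of a closed set $E_\eps\supset E$ with $|E_\eps\setminus E|=0$.

Let $J$ be a maximal light arc. If it is not a complementary arc of $E$, then its parent is not light, so $v_J|J|>\eps\Lambda(|J|)$. By \eqref{Lmin} with $y=|J|$,
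\[ \eps|J|\Lambda(|J|)\le|J|L_\eps(v_J)\le\int_JL(V^\tau)\,dm . \]
Hence $E_\eps$ is admissible. For every maximal light arc, \eqref{Lmin} with $y=|J|/2$ gives $v_J|J|\le2L_\eps(v_J)$. Also $\kappa_J(\zeta)\le C|J|^2|\xi-\zeta|^{-2}$ for all $\xi\in J$, so $\int\kappa_J\,d\tau\le C|J|^2v_J$. Since $M_{E_\eps}\ge1$ outside $E_\eps^*$, we obtain
\[ \tau(\T\setminus E_\eps^*)\le\int M_{E_\eps}\,d\tau\le C\int_{\T\setminus E}L_\eps(V^\tau)\,dm . \]
The right side tends to $0$ with $\eps$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Write $O=\T\setminus E$, $\ell(\zeta,r)=|\Delta(\zeta,r)\cap O|$ and $Y_r(\zeta)=P\nu((1-r)\zeta)/r$. Then
\[ W_\nu(\zeta)=\int_0^1\psi'(Y_r(\zeta))\,\ell(\zeta,r)\,\frac{dr}{r^3}. \]
From $|\xi-(1-r)\zeta|\le r+|\xi-\zeta|\le3|\xi-(1-r)\zeta|$ we get
\begin{equation}\label{YV}
V_r^\nu\le Y_r\le18V_r^\nu,\qquad0<r\le1 .
\end{equation}
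For $\tau\ne0$, put $Q_r^\tau(\xi)=-\partial_rV_r^\tau(\xi)=2\int(r+|\xi-\zeta|)^{-3}d\tau(\zeta)$. For $c>0$ and $0\le\delta\le2$ we have
\begin{equation}\label{ftc}
\psi(cV_\delta^\tau(\xi))=\psi(cV_2^\tau(\xi))+c\int_\delta^2\psi'(cV_r^\tau(\xi))\,Q_r^\tau(\xi)\,dr .
\end{equation}

We first show that $W_\nu<\infty$ $\nu_p$-almost everywhere. Every admissible set is contained in $E$ up to a null set. By Lemma \ref{lem:energy}(i), it is therefore enough to prove that $\int W_\nu\,d\tau<\infty$ whenever $\tau$ is a non-zero restriction of $\nu$ with $\int_O\psi(V^\tau)\,dm<\infty$. If $|\xi-\zeta|\le r\le1$, then $V_r^\tau(\xi)\le4V_r^\tau(\zeta)\le4Y_r(\zeta)$. Apply \eqref{ftc} with $c=1/4$ and $\delta=0$, and keep only the points with $|\xi-\zeta|\le r$ in the integral defining $Q_r^\tau$. As $\psi'$ is non-increasing, we obtain
\[ \int_O\psi(V^\tau)\,dm\ge\frac14\int\!\!\int_0^1\psi'(Y_r(\zeta))\frac{2\ell(\zeta,r)}{(2r)^3}\,dr\,d\tau(\zeta)=\frac1{16}\int W_\nu\,d\tau . \]

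It remains to show that $W_\nu=\infty$ $\nu_c$-almost everywhere. If not, there is a Borel set $K_0$ with $\nu(K_0)>0$ and $\nu_p(K_0)=0$ on which $W_\nu$ is bounded. Put $\tau_0=\nu|K_0$. By the differentiation theorem for measures, $\tau_0(\Delta(\zeta,r))/\nu(\Delta(\zeta,r))\to1$ as $r\to0$ for $\nu$-almost every $\zeta\in K_0$. So there are a compact set $K\subset K_0$ with $\nu(K)>0$ and a constant $A$ such that
\[ \nu(\Delta(\zeta,r))\le A\tau_0(\Delta(\zeta,r)),\qquad\zeta\in K,\quad r>0 . \]
The kernel of $Q_r$ is a decreasing function of distance, so $Q_r^\nu\le AQ_r^{\tau_0}$ on $K$. Let $\delta(\xi)=\dist(\xi,K)$. Moving a point by at most $r$ changes $Q_r$ by a factor of at most $8$. Hence
\[ Q_r^\nu(\xi)\le64A\,Q_r^{\tau_0}(\xi),\qquad r>\delta(\xi). \]

Put $\tau=\nu|K$. Then $V^\tau(\xi)\le4V^\nu_{\delta(\xi)}(\xi)$, and \eqref{ftc}, applied to $\nu$ with $c=18$, gives
\[ \psi(V^\tau(\xi))\le C+C\int\!\!\int_0^2\frac{\psi'(18V_r^\nu(\xi))}{(r+|\xi-\zeta|)^3}\,dr\,d\tau_0(\zeta). \]
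Substitute $\rho=r+|\xi-\zeta|\in[|\xi-\zeta|,4]$. The triangle inequality gives $V_r^\nu(\xi)\ge V_\rho^\nu(\zeta)$. Integrating over $\xi\in O$, we find
\[ \int_O\psi(V^\tau)\,dm\le C+C\int\!\!\int_0^4\psi'(18V_\rho^\nu(\zeta))\,\ell(\zeta,\rho)\,\frac{d\rho}{\rho^3}\,d\tau_0(\zeta). \]
By \eqref{YV}, the part of the inner integral over $(0,1)$ is at most $W_\nu(\zeta)$. The rest is at most $\psi'(\nu(\T)/2)$. So the left side is finite, and Lemma \ref{lem:energy}(ii) gives $\tau=\tau_p$. This is impossible, since $0\neq\tau\le\nu_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:berg}]
Let $\Lambda$ be given by \eqref{radial}. The function $\psi(s)=-\log\int|z|^sG\,dA$ is non-negative and increasing, and it is concave by H\"older's inequality. We check \eqref{psi}. For $y\le1/2$ we have $\int|z|^sG\,dA\ge e^{-2sy}T(y)$, so $\psi(s)\le\Lambda(y)+2sy$. This implies $\psi\le2L+\Lambda(1/2)$. In the other direction,
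\[ |z|^s\le e^{-s(1-|z|)/2}\le e^{-L(s)/2}e^{\Lambda(1-|z|)/2}, \]
and \eqref{G1} with $c_1=1/2$ gives $\psi\ge L/2-C$.

By Corollary \ref{cor:main}, (i) means that $\nu_p=0$. Since $w=0$, all admissible sets are null, and a single point is admissible. Lemma \ref{lem:energy} shows that $\nu_p=0$ is equivalent to (ii), because $|S_\tau'|=2V^\tau$ and $\psi(2s)\le2\psi(s)$. Theorem \ref{thm:test}, with $E$ a point, shows that it is equivalent to (iii).
\end{proof}

\section{Special weights and counterexamples}\label{sec:ex}

We first explain why thick points did not appear in \cite{LM} or \cite{MalKR}.

\begin{prop}\label{prop:log}
Suppose that $\Lambda(x^2)\le C\Lambda(x)$ for $0<x\le1$. Then {\rm(D)} holds, and every admissible set $E$ is contained in $F^*$ for some admissible set $F$. Hence $S_\nu$ is cyclic if and only if $\nu$ vanishes on all admissible sets.
\end{prop}

\begin{proof}
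The hypothesis implies that $\Lambda$ is doubling, and that $\Lambda(x^n)\le Cn^A\Lambda(x)$ for some $A$ and all $n\ge1$. After adding two points to $E$, we may assume that every complementary arc $I$ has $|I|\le1/2$. Divide $I$ into Whitney arcs $J$, two of length $2^{-j}|I|$ for each $j\ge2$, so that $\dist(J,E)\ge|J|$. Cut each $J$ into $\lceil1/|J|\rceil$ equal open arcs. Their lengths lie between $|I|^{2j+3}$ and $|J|^2$.

Let $F$ be the complement of all these small arcs. Then $F\setminus E$ is countable. The arcs inside $I$ contribute at most $C\sum_j2^{-j}(2j+3)^A|I|\Lambda(|I|)$ to the sum in \eqref{adm}, so $F$ is admissible. At a point of $E$, the sum in \eqref{thick} for $F$ is at most $\sum_J|J|^3/\dist(J,E)^2\le\sum_J|J|\le1$.
\end{proof}

For intermediate weights the Korenblum--Roberts description is false.

\begin{prop}\label{prop:cantor}
Let $0<\beta<1$ and $G(z)=\exp(-(1-|z|)^{-\beta})$. There are a closed null set $K$ whose complementary arcs satisfy $\sum_k|I_k|^{1-\beta}<\infty$, and a probability measure $\nu$ on $K$, such that $S_\nu$ is cyclic in $\Po^t(G\,dA)$ for every $t>0$.
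\end{prop}

\begin{proof}
Fix $\gamma>1$, and put $\ell_n=\frac12\big(2^{-n}(n+1)^{-\gamma}\big)^{1/(1-\beta)}$ for $n\ge0$. The ratios $\ell_{n+1}/\ell_n$ stay in a compact subset of $(0,1/2)$. Let $K$ be the symmetric Cantor set whose $n$th generation consists of $2^n$ arcs of length $\ell_n$, and let $\nu$ give mass $2^{-n}$ to each of them. Then
\[ \sum_k|I_k|^{1-\beta}\le1+\sum_n2^n\ell_n^{1-\beta}\le1+\sum_n(n+1)^{-\gamma}<\infty . \]
For $\zeta\in K$ and $\ell_{n+1}<r\le\ell_n$ we have $\nu(\Delta(\zeta,r))\asymp2^{-n}$, and so
\[ V_r^\nu(\zeta)\asymp\sum_{k\le n}2^{-k}\ell_k^{-2}\asymp2^{-n}\ell_n^{-2}. \]
Take $\psi(s)=s^{\beta/(1+\beta)}$. By \eqref{YV}, the integral in Corollary \ref{cor:berg}(iii) is comparable, at every $\zeta\in K$, to
\[ \sum_n\frac{(2^n\ell_n^2)^{1/(1+\beta)}}{\ell_n}\asymp\sum_n(n+1)^{-\gamma/(1+\beta)} . \]
Thus $S_\nu$ is cyclic if and only if $\gamma\le1+\beta$, and any $\gamma\in(1,1+\beta]$ gives the example.
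\end{proof}

Conjecture 2 of \cite{MalShift} concerns spaces $\Po^2(\mu)$ of analytic functions with $d\mu=e^{-\Lambda(1-|z|)}dA+w\,dm$ and $\int_0^1\Lambda\,dx=\infty$. It asserts that $S_\nu$ is cyclic if and only if $\nu$ vanishes on every open arc on which $\log w$ is integrable.

\begin{prop}
This conjecture fails for $\Lambda(x)=1/(x\log(e/x))$.
\end{prop}

\begin{proof}
The function $\Lambda$ is doubling, is not integrable, and is comparable to the function \eqref{radial} of the weight $e^{-\Lambda(1-|z|)}$. So (G) and (D) hold. For $k\ge1$, let $I_k$ be the open arc centred at $e^{i/k}$ with $|I_k|=e^{-10k^2}$. These arcs are disjoint. Put $E=\T\setminus\bigcup_kI_k$ and $w=1_E$. Since $|I_k|\Lambda(|I_k|)=1/(1+10k^2)$, the set $E$ is admissible, and $\Po^2(\mu)$ is a space of analytic functions by Theorem \ref{thm:irr}. The function $\log w$ is not integrable on any open arc containing $1$, so the conjecture predicts that $S_{\delta_1}$ is cyclic. But $1\in E^*$, and Corollary \ref{cor:main} shows that it is not.
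\end{proof}

Finally we recover the Beurling--Nikolski condition. It was established in \cite{BEH} for the atomic inner function and monotone weights. As noted in \cite{BLM}, that method does not appear to reach general inner functions.

\begin{prop}
Let $G$ be any radial weight, and let $\Lambda$ be given by \eqref{radial}. If $\int_0^1\sqrt{\Lambda(x)/x}\,dx=\infty$, then every singular inner function is cyclic in $\Po^t(G\,dA)$. If the integral converges, then $S_\nu$ is not cyclic whenever $\nu$ has an atom.
\end{prop}

\begin{proof}
We have $\nu(\{\zeta\})r^{-2}\le P\nu((1-r)\zeta)/r\le2\nu(\T)r^{-2}$. By Corollary \ref{cor:berg}, it suffices to show that, for each $c>0$, the integral $\int_0^1\psi'(cr^{-2})r^{-2}dr$ converges exactly when $\int_0^1\sqrt{\Lambda(x)/x}\,dx$ does. By a change of variable, the former converges together with $\int_1^\infty\psi'(s)s^{-1/2}ds$. By Tonelli's theorem and \eqref{psi}, this converges together with $\int_1^\infty L(s)s^{-3/2}ds$.

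For $s\ge\Lambda(1)$, let $y(s)$ be the solution of $\Lambda(y)=sy$. Then $sy(s)\le L(s)\le2sy(s)$ by \eqref{Lmin}, so the last integral converges together with $\int_{\Lambda(1)}^\infty y(s)s^{-1/2}ds$. Since $y(s)$ is the length of the set $\{x:\Lambda(x)/x>s\}$, this happens if and only if $\sqrt{\Lambda(x)/x}$ is integrable.
\end{proof}

\end{document}
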